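\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{\tilde w}

\begin{document}

\title{Sharp Galerkin error bounds and projection instability for the proper orthogonal decomposition of parabolic PDE solution data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locke and Singler asked whether the non-orthogonal proper orthogonal decomposition (POD) projections used in the analysis of reduced order models are uniformly bounded. We show that they are not, even for the heat equation, and that the reduced order model error can nevertheless be bounded by the POD eigenvalues alone. For unforced self-adjoint parabolic equations on an infinite time interval, the squared error of the standard POD Galerkin model with $r$ modes is at most $2r+1$ times the sum of the neglected POD eigenvalues. This constant is sharp. We also find the worst case error for given POD eigenvalues up to an absolute factor. No difference quotients, smoothness assumptions, or operator dependent constants are involved. A similar bound with a logarithmic factor holds on finite time intervals, and for convection-diffusion equations. For one trajectory on an infinite interval, the $H^1$ norm of the $L^2$ POD projection is an explicit function of the POD eigenvalues, and it stays bounded exactly when they are lacunary. On any time interval, this norm grows like $e^{c\sqrt r}$ for most $r$ whenever smooth initial data for the heat equation violate a compatibility condition.
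\end{abstract}

\section{Introduction}

Proper orthogonal decomposition (POD) extracts a small basis from solution data of a partial differential equation (PDE), and a Galerkin projection onto this basis gives a reduced order model (ROM). The squared error in approximating the data with $r$ modes is the sum $\tau_r$ of the neglected POD eigenvalues, and in practice $r$ is chosen by making $\tau_r$ small. A basic question in the numerical analysis of POD is whether $\tau_r$ also controls the error of the ROM.

The known answers need additional information. Beginning with Kunisch and Volkwein \cite{KV01}, one approach adds difference quotients to the data, which changes the eigenvalues and relies on time regularity; see \cite{IW14,Koc21}. For standard POD, Garc\'ia-Archilla and Novo \cite{GN24} bound the squared error by a multiple of $\tau_r^{1-1/p}$ when the solution has $p$ square integrable time derivatives. Other bounds contain the norm of the POD stiffness matrix, or norms of POD modes and of their projections in a second space \cite{KV01,Singler14,LS20}. Chapelle, Gariah, and Sainte-Marie \cite{CGS12} obtain bounds that contain the $H^1$ norm of the $L^2$ projection onto the POD space.

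This last norm is a natural obstacle, since its boundedness is equivalent to quasi-optimality of a Galerkin method for all parabolic solutions \cite{TV16}. Whether it is bounded uniformly in $r$ for POD spaces was raised in \cite{CGS12} and is listed as an open problem in \cite{Xie18,KS20}. Locke and Singler \cite{LS20} identify four non-orthogonal POD projections between two spaces and ask whether they are uniformly bounded. They also ask when one of their exact error formulas tends to zero.

In this work we study both issues for data generated by a linear autonomous parabolic equation. For self-adjoint equations on $(0,\infty)$ we prove that the squared ROM error lies between $\tau_r$ and $(2r+1)\tau_r$, for both $L^2$ and $H^1$ POD and for arbitrary $L^2$ initial data. We determine the worst case error for any given POD eigenvalues up to an absolute factor, and we prove a bound of nearly the same form on finite intervals and with convection. We then show that all four projection families of \cite{LS20} can be unbounded for the heat equation. For the $L^2$ POD projection the failure is typical and exponentially large. Thus the ROM error bounds hold although the stability property that was expected to produce them is false.

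The infinite interval problem is related to systems theory, where the POD correlation operator is a Gramian \cite{Rowley05}. For symmetric systems, POD then coincides with balanced truncation. The classical bound for that method \cite{Enns84,Glover84,LST98} controls an output rather than the state. Redmann and Pontes Duff \cite{RP22} bound the state error by the neglected Gramian eigenvalues, with weights that depend on the system matrices. We borrow two known devices from this area: the Cauchy matrix form of a balanced symmetric system \cite{Ober87,PT25}, and the reciprocal transformation \cite{LA89}.

Section \ref{sec:background} collects background material, and Section \ref{sec:main} gives the assumptions and a summary of the results. The basic identities are derived in Section \ref{sec:properties}. We bound the ROM error in Section \ref{sec:errors}, study the POD projections in Section \ref{sec:projections}, and treat examples in Section \ref{sec:examples}.

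\section{Background}\label{sec:background}

\subsection{Functional Analysis Background}

\textbf{Spaces and Operators:} Let $V\subset H$ be real separable Hilbert spaces, with $V$ dense in $H$ and $\kappa\|v\|_H^2\le\|v\|_V^2$ for some $\kappa>0$. Let $A$ be the self-adjoint operator on $H$ with $(Ax,v)_H=(x,v)_V$. The model case is $H=L^2(\Omega)$, $V=H^1_0(\Omega)$, $A=-\Delta$. Finite dimensional spaces are allowed, and we complexify when needed. For $s>0$ we set
$$
(x,v)_s=(x,v)_V+s(x,v)_H,\qquad \|x\|_{-s}^2=((s+A)^{-1}x,x)_H,
$$
so that $|(x,v)_H|\le\|x\|_{-s}\|v\|_s$. A hat denotes the Laplace transform in time.

\textbf{Cauchy Matrices:} For distinct positive numbers $\lambda_k$ put $p_{jk}=(\lambda_j-\lambda_k)/(\lambda_j+\lambda_k)$. Note that
\begin{equation}\label{eq:pbound}
0<p_{jk}\le e^{-2\lambda_k/\lambda_j}\quad\text{if }\lambda_k<\lambda_j .
\end{equation}
For a finite index set $I$, let $\cC_I=[1/(\lambda_i+\lambda_j)]_{i,j\in I}$. This is the Gram matrix of the functions $e^{-\lambda_kt}$ in $L^2(0,\infty)$, so it is positive definite. The following formulas are classical.

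\begin{lemma}\label{lem:cauchy}
Let $P_j=\prod_{k\in I\setminus\{j\}}p_{jk}$ and $\mathbf 1=[1,\dots,1]^T$. Then
$$
(\cC_I^{-1}\mathbf 1)_j=\frac{2\lambda_j}{P_j},\qquad (\cC_I^{-1})_{ij}=\frac{4\lambda_i\lambda_j}{(\lambda_i+\lambda_j)P_iP_j}.
$$
\end{lemma}
\begin{proof}
The partial fraction expansion $\prod_k\frac{z-\lambda_k}{z+\lambda_k}=1-\sum_j\frac{x_j}{z+\lambda_j}$ has $x_j=2\lambda_j/P_j$. Setting $z=\lambda_i$ gives $\cC_Ix=\mathbf 1$. For $\Lambda=\mathrm{diag}(\lambda_k)$, the relation $\cC_I\Lambda+\Lambda\cC_I=\mathbf 1\mathbf 1^T$ gives $\Lambda\cC_I^{-1}+\cC_I^{-1}\Lambda=xx^T$.
\end{proof}

\textbf{Endpoint Values of Analytic Functions:} We use the next estimate on finite time intervals.

\begin{lemma}\label{lem:endpoint}
Let $g$ take values in a Hilbert space and be holomorphic with $\|g\|\le M$ on the disc $|t-T|\le T/2$. For every integer $n\ge1$,
$$
\|g(T)\|^2\le\frac{8n^2}{T}\int_{3T/4}^T\|g\|^2dt+8n^24^{-n}M^2 .
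$$
\end{lemma}
\begin{proof}
Let $q$ be the Taylor polynomial of $g$ at $T$ of degree $n-1$. Cauchy's estimates give $\|g-q\|\le2^{1-n}M$ on $[3T/4,T]$. Expanding $q$ in Legendre polynomials gives $\|q(T)\|^2\le(4n^2/T)\int_{3T/4}^T\|q\|^2dt$. Since $q(T)=g(T)$, the result follows.
\end{proof}

\subsection{Continuous POD}

Let $\cO=(0,T)$ with $T\le\infty$, and let $w=(w_1,\dots,w_m)$ with $w_j\in L^2(\cO;V)$. Operators act on each component of $w$, and bilinear forms of two such tuples are summed over the components. A pairing such as $(w,v)_H$ with a single vector $v$ is an element of $\R^m$. Integrals are over $\cO$ unless limits are shown.

The POD space $X$ is either $H$ or $V$, and $Y$ denotes the other one. With $S=L^2(\cO;\R^m)$, the POD operator $K:S\to X$ is $Kf=\sum_j\int f_jw_j\,dt$. Let $\{\sigma_k,f_k,\varphi_k\}$ be its positive singular values, in decreasing order, and orthonormal singular vectors. Thus
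$$
Kf_k=\sigma_k\varphi_k\in V,\qquad (w,\varphi_k)_X=\sigma_kf_k .
$$
The POD eigenvalues are $\lambda_k=\sigma_k^2$, and $s_X\le\infty$ is their number. Let $X_r=\mathrm{span}\{\varphi_k\}_{k=1}^r$. We write $\Pi_r^X$ and $\Pi_r^Y$ for the projections onto $X_r$ that are orthogonal in $X$ and in $Y$, respectively. The data approximation error $\tw=w-\Pi_r^Xw$ satisfies
$$
\int\|\tw\|_X^2\,dt=\tau_r:=\sum_{k>r}\lambda_k ,
$$
and no $r$-dimensional space gives a smaller value. For either choice of $X$, it is known that $\tw\to0$ in $L^2(\cO;V)$ as $r$ increases \cite{Singler14,LS20}.

For a projection $\Pi$ and $Z\in\{H,V\}$, let $\|\Pi\|_Z=\sup_{0\ne x\in V}\|\Pi x\|_Z/\|x\|_Z$. In the notation of \cite{LS20}, $\|\Pi_r^X\|_Y$ is the norm of $L\Pi_r^XL^{-1}$ and $\|\Pi_r^Y\|_X$ is the norm of $L^{-1}\Pi_r^YL$.

\section{Main Assumptions, Notation, and New Results}\label{sec:main}

\subsection{Assumptions and Notation}

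Let $B:V\to H$ be a bounded linear operator with norm $\beta$. It represents lower order terms such as $\mathbf b\cdot\nabla+c$ with bounded coefficients.
\begin{quote}
\textbf{Main assumption:} (i) The data solve $w'+Aw+Bw=0$ with $w_j(0)\in H$. (ii) If $T=\infty$ or $X=H$, then $B=0$. (iii) $1\le r<s_X$, so that $\tau_r>0$.
\end{quote}
By standard theory, $w$ is continuous in $H$, belongs to $L^2(\cO;V)$, and takes values in $\cD(A)$ for $t>0$. It extends holomorphically to $|\arg t|<\pi/3$, where $\|w(t)\|_H\le e^{\beta^2|t|/2}\|w(0)\|_H$. If $T=\infty$, terms evaluated at $t=T$ are zero.

The POD Galerkin ROM solution $w^r$ has components in $X_r$ and satisfies
$$
((w^r)',v)_H+(w^r,v)_V+(Bw^r,v)_H=0,\qquad (w^r(0),v)_H=(w(0),v)_H
$$
for all $v\in X_r$. Its squared error is
$$
E_r=\int\|w-w^r\|_X^2\,dt\ \ge\ \tau_r .
$$
Let $A_r:X_r\to X_r$ be defined by $(A_rx,v)_H=(x,v)_V$ for $v\in X_r$. We denote its eigenvalues by $a_i>0$ and its $H$-orthonormal eigenvectors by $v_i$.

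\subsection{An Overview of the New Results}

For $T=\infty$ and either choice of $X$, Theorems \ref{thm:universal} and \ref{thm:spectral} give
\begin{equation}\label{eq:overview}
E_r\le(2r+1)\tau_r\qquad\text{and}\qquad E_r\le1500\,\Psi_r,\qquad \Psi_r:=\sum_{k\ge1}\frac{\tau_r^2\lambda_k}{\tau_r^2+\lambda_k^2}.
\end{equation}
By Theorem \ref{thm:sharp}, the constant $2r+1$ cannot be lowered, and for every finite strictly decreasing list of POD eigenvalues the worst case error is at least $\Psi_r$. The ratio $\Psi_r/\tau_r$ is a smoothed count of the POD eigenvalues that are comparable to $\tau_r$. This count therefore determines how far POD Galerkin can be from optimal. For $T<\infty$, Theorem \ref{thm:finite} gives
$$
E_r\le C\,r\,\tau_r\log^2\big(e+\|w(0)\|_H^2/\tau_r\big),\qquad C=C(T,\kappa,\beta).
$$

The projections behave very differently. For one trajectory and $T=\infty$, Theorem \ref{thm:norm} computes $\|\Pi_r^X\|_Y$ exactly. It is at least $e^{2\tau_r/\lambda_r}$, and it is uniformly bounded if and only if $\sup_k\lambda_{k+1}/\lambda_k<1$. Theorem \ref{thm:growth} and Corollary \ref{cor:heat} give growth like $e^{c\sqrt r}$ for the heat equation on any time interval. Theorem \ref{thm:generic} shows that for generic initial data the remaining two projection families are unbounded, and that the error formula left open in \cite{LS20} diverges.

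\subsection{A Brief Example}

Consider the heat equation on $(0,\pi)$ with normalized Dirichlet eigenfunctions $\psi_k$. Take $X=H$, $T=\infty$, $r=1$, and $w(0)=\psi_1+n\psi_n$ with $n\ge2$. Then $\lambda_{1,2}=\frac12\pm\frac n{1+n^2}$ and $\varphi_{1,2}=(\psi_1\pm\psi_n)/\sqrt2$. A direct computation gives
$$
\|\Pi_1^X\|_V=\frac{1+n^2}{2n},\qquad E_1=1+\lambda_1-2(1+n)\Big(\frac1{3+n^2}+\frac n{1+3n^2}\Big).
$$
As $n\to\infty$, the projection norm and the quantity $\lambda_2\|\varphi_2\|_V^2$ from the usual error bounds both blow up. However, $E_1/\tau_1\to5/3$, in agreement with \eqref{eq:overview}.

\section{POD Properties}\label{sec:properties}

We first derive identities that hold on any time interval, and then turn to properties that are special to $T=\infty$.

\subsection{Identities for the Eigenvalue Tail}

\begin{lemma}\label{lem:orth}
Let $F$ be a bounded bilinear form on $V\times V$ with $F(\cdot,v)=0$ for all $v\in X_r$. Then $\int F(w,w)\,dt=\int F(\tw,\tw)\,dt$.
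\end{lemma}
\begin{proof}
We have $F(w,w)=F(\tw,\tw)+\sum_{k\le r}\sigma_kF(\varphi_k,f_k\cdot\tw)$, and $\int f_k\cdot\tw\,dt=(I-\Pi_r^X)Kf_k=0$ for $k\le r$.
\end{proof}

Call $s>0$ \emph{admissible} if $s\ge\beta^2$. Since $(s+A)^{-1}:H\to V$ has norm at most $1/(2\sqrt s)$, a Neumann series shows that $N_s=(s+A+B)^{-1}$ exists for such $s$ and
\begin{equation}\label{eq:N}
s\|N_sx\|_V\le2\|x\|_V,\qquad \sqrt s\,\|N_sx\|_s\le2\|x\|_H .
\end{equation}
Let $R_s$ be the projection onto $X_r$ that is orthogonal for $(\cdot,\cdot)_s$, and put $y=y_s=(I-R_s)N_sw$. The PDE gives
\begin{equation}\label{eq:y}
y'=sy-(I-R_s)w .
\end{equation}
Define
$$
J(s)=\begin{cases}\frac12\|y(0)\|_s^2+s\int\|y\|_s^2\,dt,&X=H,\\[3pt] \frac s2\|y(0)\|_s^2+\int\|y'\|_s^2\,dt,&X=V.\end{cases}
$$
The next lemma is the main tool of this work. For $T=\infty$ it says that $J(s)=\tau_r$ for every $s>0$.

\begin{lemma}\label{lem:identity}
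For admissible $s$,
\begin{align*}
J(s)&=\tau_r+\tfrac12\|y(T)\|_s^2&&\text{if }X=H,\\
J(s)&=\tau_r+\tfrac s2\|y(T)\|_s^2+s\int(BN_s\tw,(I-R_s)\tw)_H\,dt&&\text{if }X=V.
\end{align*}
\end{lemma}
\begin{proof}
Put $z=(I-R_s)w$ and note that $(N_sx,v)_s=(x-BN_sx,v)_H$. By \eqref{eq:y}, for $X=H$ we have
$$
s\|y\|_s^2-\tfrac12\tfrac d{dt}\|y\|_s^2=(y,z)_s=(N_sw,z)_s=(w,z)_H ,
$$
and for $X=V$ we have
$$
\|y'\|_s^2-\tfrac s2\tfrac d{dt}\|y\|_s^2=-(y',z)_s=(w-sN_sw,z)_s=(w,z)_V+s(BN_sw,z)_H .
$$
Integrate, and use Lemma \ref{lem:orth} to replace $w$ by $\tw$ on the right. Finally, $(\tw,(I-R_s)\tw)_X=\|\tw\|_X^2$, because $R_s\tw\in X_r$ is orthogonal to $\tw$ in $X$.
\end{proof}

\subsection{The ROM Error in Ritz Coordinates}

Let $\bar w^r$ have components in $X_r$ and be such that $d=w-\bar w^r$ satisfies
$$
(d',v)_H+(d,v)_V=0,\qquad (d(0),v)_H=0\qquad\text{for all }v\in X_r .
$$
If $B=0$, then $\bar w^r=w^r$. Put $\theta_i=(d,v_i)_H$, so that $\theta_i'=-(d,v_i)_V$. Expanding $\Pi_r^Xd$ in the basis $\{v_i\}$ gives
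\begin{equation}\label{eq:split}
\int\|d\|_X^2\,dt=\tau_r+\sum_{i=1}^r\varepsilon_i,\qquad \varepsilon_i=\begin{cases}\int|\theta_i|^2dt,&X=H,\\ a_i^{-1}\int|\theta_i'|^2dt,&X=V.\end{cases}
\end{equation}

\begin{lemma}\label{lem:ritz}
If $a_i$ is admissible, then $\varepsilon_i\le2J(a_i)$.
\end{lemma}
\begin{proof}
We drop the index $i$. The functional $\ell(x)=(x,v)_V-a(x,v)_H$ vanishes on $X_r$ and satisfies $|\ell(x)|^2\le2a\|x\|_a^2$. Therefore
\begin{equation}\label{eq:theta}
\theta'+a\theta=-\ell(w),\qquad\theta(0)=0 .
\end{equation}
For admissible $s$, \eqref{eq:y} shows that $h=\ell(y_s)$ satisfies $h'=sh-\ell(w)$. Hence $p=\theta-h$ satisfies
\begin{equation}\label{eq:p}
p'=-a\theta-sh,\qquad p(0)=-h(0).
\end{equation}
Now take $s=a$. Then $p'(0)=-ah(0)$, and
$$
\tfrac d{dt}|p|^2=-2a(|\theta|^2-|h|^2),\qquad \tfrac d{dt}|p'|^2=-2a(|\theta'|^2-|h'|^2).
$$
Integrating gives
$$
\int|\theta|^2dt\le\int|h|^2dt+\frac{|h(0)|^2}{2a},\qquad \int|\theta'|^2dt\le\int|h'|^2dt+\frac a2|h(0)|^2 .
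$$
Apply the bound on $\ell$ to the terms on the right.
\end{proof}

\subsection{The Infinite Time Interval}\label{sec:lyap}

In this subsection $T=\infty$. The reciprocal transformation \cite{LA89} reduces the case $X=V$ to the case $X=H$.

\begin{lemma}\label{lem:recip}
Let $X=V$, and regard $M=A^{-1}$ as a bounded positive self-adjoint operator on $V$. The data $w^\flat(t)=e^{-tM}A^{-1}w(0)$ have the same POD modes and eigenvalues in $V$ as $w$. The Galerkin approximation in $X_r$ of $(w^\flat)'+Mw^\flat=0$, formed with the inner product of $V$, has squared error $E_r$ in $L^2(\cO;V)$.
\end{lemma}
\begin{proof}
The map $\hat g(s)\mapsto s^{-1}\hat g(1/s)$ preserves the $L^2$ norm on the imaginary axis and defines a unitary operator $U$ on $L^2(0,\infty)$. Since $(s+M)^{-1}A^{-1}=s^{-1}(s^{-1}+A)^{-1}$, we have $w^\flat=Uw$, so $KK^*$ is unchanged. From $(Mx,v)_V=(x,v)_H$ we see that the Galerkin approximation has generator $-A_r^{-1}$ and initial value $A_r^{-1}w^r(0)$. Thus it equals $Uw^r$.
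\end{proof}

For the rest of this subsection let $X=H$. In view of Lemma \ref{lem:recip}, we also allow $A$ to be bounded, nonnegative, and injective instead of coercive, provided $w\in L^2(\cO;H)$. In that case $(x,v)_V$ means $(Ax,v)_H$. Let $G=KK^*$, let $W:\R^m\to H$ have columns $w_j(0)$, and let $K_r$ be the POD operator for the data $w^r$.

\begin{lemma}\label{lem:lyap}
\begin{enumerate}
\item $X_r\subset\cD(A)$, and $AGx+GAx=WW^*x$ for $x\in\cD(A)$.
\item $K_rK_r^*=G$ on $X_r$.
\item If $s>0$ and $\rho\in H$ is orthogonal to $X_r$, then $\|G\rho\|_{-s}\le\sqrt2\,\tau_r\|\rho\|_{-s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For $x,z\in V$, integrating the derivative of $(w,x)_H\cdot(w,z)_H$ gives
$$
(Gx,z)_V+(x,Gz)_V=W^*x\cdot W^*z .
$$
Since $G:H\to V$ is bounded, this shows that $G$ maps $V$ into $\cD(A)$, and both claims follow.

2. Both operators solve $A_rZ+ZA_r=\Pi_r^XWW^*$ on $X_r$, and this equation has a unique solution.

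3. The space $X_r^\perp$ has an orthonormal basis of eigenvectors of $G$, so by density we may assume $\rho$ lies in the span of finitely many of them. Give this span the inner product of $\|\cdot\|_{-s}$. Let $G_0$ be the restriction of $G$ to it, and $G_0^\dagger$ the adjoint in this inner product. For $z=(s+A)^{-1}x$, item 1 gives
$$
2(Gx,z)_H=2s(Gz,z)_H+|W^*z|^2\ge0 .
$$
Hence $G_0+G_0^\dagger\ge0$. The eigenvalues of $G_0$ are nonnegative and their sum is at most $\tau_r$. Therefore
$$
2\|G_0\|_\HS^2\le2\|G_0\|_\HS^2+2\tr G_0^2=\|G_0+G_0^\dagger\|_\HS^2\le\big(\tr(G_0+G_0^\dagger)\big)^2\le4\tau_r^2 .\qedhere
$$
\end{proof}

The next estimate is the balanced truncation bound \cite{Enns84,Glover84} with a worse constant. We include a short proof for our setting.

\begin{lemma}\label{lem:hankel}
$\|K^*K-K_r^*K_r\|\le4\tau_r$.
\end{lemma}
\begin{proof}
This operator has kernel $k(t+t')$, where $k(t)=W^*(e^{-tA}-e^{-tA_r}\Pi_r^X)W$. By Plancherel's theorem it suffices to prove $|\hat k(i\omega)\xi|\le4\tau_r$ for real $\omega\ne0$ and unit vectors $\xi\in\mathbb C^m$. Put $s=|\omega|$ and
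$$
z_+=\big[(i\omega+A)^{-1}-(i\omega+A_r)^{-1}\Pi_r^X\big]W\xi,\qquad \rho=(i\omega+A)z_+,\qquad z_-=(-i\omega+A)^{-1}\rho .
$$
Then $\hat k(i\omega)\xi=W^*z_+$, and $\rho$ is orthogonal to $X_r$. The spectral theorem gives $\|\rho\|_{-s}\le\|z_+\|_s=\|z_-\|_s=:\mu$. By Lemma \ref{lem:lyap},
$$
|W^*z_\pm|^2=2\operatorname{Re}(Az_\pm,Gz_\pm)_H=2\operatorname{Re}(G\rho,z_\pm)_H\le2\sqrt2\,\tau_r\mu^2 .
$$
Also, $\mu^2\le\sqrt2\,|(\rho,z_+)_H|=\sqrt2\,|(z_-,W\xi)_H|\le\sqrt2\,|W^*z_-|$. Together these give $\mu^2\le4\sqrt2\,\tau_r$, and so $|W^*z_+|\le4\tau_r$.
\end{proof}

\section{Error Bounds}\label{sec:errors}

We treat the infinite time interval first, where the bounds are sharp, and then finite intervals.

\subsection{Infinite Time Interval}

\begin{theorem}\label{thm:universal}
If $T=\infty$, then for either choice of $X$,
$$
\tau_r\le E_r\le(2r+1)\tau_r .
$$
\end{theorem}
\begin{proof}
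Here $B=0$, so every $s>0$ is admissible and $J(s)=\tau_r$ by Lemma \ref{lem:identity}. Combine \eqref{eq:split} with Lemma \ref{lem:ritz}.
\end{proof}

\begin{theorem}\label{thm:spectral}
If $T=\infty$, then $E_r\le1500\,\Psi_r$ for either choice of $X$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:recip} we may work in the setting of Lemma \ref{lem:lyap}. Write $\tau=\tau_r$, and use the norm of $H$ where no other is shown. We have $E_r=\|K-K_r\|_\HS^2$. By item 2 of Lemma \ref{lem:lyap}, the functions $g_j=\sigma_j^{-1}K_r^*\varphi_j$, $j\le r$, are orthonormal eigenvectors of $K_r^*K_r$ with eigenvalues $\lambda_j$. Let $P$ be the orthogonal projection in $S$ onto the span of those $g_j$ with $\lambda_j\ge\tau$. We estimate $(K-K_r)(I-P)$ and $(K-K_r)P$ separately.

\emph{Step 1.} Since $\|(I-P)K_r^*K_r\|\le\tau$, Lemma \ref{lem:hankel} gives $\lambda_k\|(I-P)f_k\|_S\le5\tau$ for all $k$. Hence
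$$
\|K(I-P)\|_\HS^2=\sum_k\lambda_k\|(I-P)f_k\|_S^2\le\sum_k\min\{\lambda_k,25\tau^2/\lambda_k\}\le26\Psi_r .
$$
Also $\|K_r(I-P)\|_\HS^2\le\sum_{\lambda_j<\tau}\lambda_j\le2\Psi_r$. Thus $\|(K-K_r)(I-P)\|_\HS^2\le56\Psi_r$.

\emph{Step 2.} Let $D=(K-K_r)K_r^*:X_r\to H$. We have $KK_r^*v_i=(a_i+A)^{-1}WW^*v_i$, and Lemma \ref{lem:lyap} gives $WW^*v_i=(a_i+A)Gv_i+G(A-a_i)v_i$. It follows that
$$
AD+DA_r=G(A-A_r)\quad\text{on }X_r .
$$
For $n\in\mathbb Z$, let $\chi_n$ be the spectral projection of $A_r$ for $(2^{n-1},2^n]$, and put $s=2^n$. Then
$$
D\chi_n=(s+A)^{-1}G(A-A_r)\chi_n+(s+A)^{-1}D\chi_n(s-A_r)\chi_n .
$$
The last term has norm at most $\frac12\|D\chi_n\|$. If $x=\chi_nx$, then $(A-A_r)x$ is orthogonal to $X_r$, and
$$
\|(A-A_r)x\|_{-s}\le\|x\|_V+s^{-1/2}\|A_rx\|\le2\sqrt s\,\|x\| .
$$
Item 3 of Lemma \ref{lem:lyap} and the bound $\|(s+A)^{-1}z\|\le s^{-1/2}\|z\|_{-s}$ now give $\|D\chi_n\|\le4\sqrt2\,\tau$.

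\emph{Step 3.} For $x\in X_r$ put $x_n=\|\chi_nx\|$. By Step 2 and the Schur test, using $\sum_{k\in\mathbb Z}\operatorname{sech}(k\log2/2)\le11$,
\begin{equation}\label{eq:hilbert}
\int\|De^{-tA_r}x\|^2dt\le32\tau^2\sum_{n,n'}\frac{x_nx_{n'}}{2^{n-1}+2^{n'-1}}\le352\tau^2\sum_n\frac{x_n^2}{2^n}\le704\tau^2\int\|e^{-tA_r}x\|^2dt .
\end{equation}
On $X_r$, let $Z=G(G^2+\tau^2)^{-1}$ and $Q=A_rG+GA_r\ge0$. Then
$$
A_rZ+ZA_r=(G^2+\tau^2)^{-1}(GQG+\tau^2Q)(G^2+\tau^2)^{-1}\ge0 ;
$$
positivity of this type goes back to \cite{Kwong89}. Writing the right side as $\sum_lz_lz_l^*$ gives $Z=\sum_l\int e^{-tA_r}z_lz_l^*e^{-tA_r}dt$. So \eqref{eq:hilbert} yields $\tr(DZD^*)\le704\tau^2\tr Z\le704\Psi_r$. Finally,
$$
\|(K-K_r)P\|_\HS^2=\sum_{j\le r,\ \lambda_j\ge\tau}\frac{\|D\varphi_j\|^2}{\lambda_j}\le2\tr(DZD^*)\le1408\Psi_r .
$$
Adding the bound from Step 1 completes the proof.
\end{proof}

Both theorems are sharp, already for one trajectory.

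\begin{theorem}\label{thm:sharp}
Fix either choice of $X$, and let $m=1$ and $B=0$.
\begin{enumerate}
\item Let $\lambda_1>\dots>\lambda_n>0$, $r<n$, and $q_j=\prod_{k>r}p_{jk}$ for $j\le r$. Over all problems with $T=\infty$ and exactly these POD eigenvalues,
$$
\sup E_r\ \ge\ \tau_r+2\sum_{j=1}^r\lambda_j\Big(1-\frac{2q_j}{1+q_j^2}\Big)\ \ge\ \Psi_r .
$$
\item For the Dirichlet Laplacian on any bounded domain and any $T\le\infty$, the supremum of $E_r/\tau_r$ over the initial data is at least $2r+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $X=H=\R^n$, $\cC=\cC_{\{1,\dots,n\}}$, and $Q=\mathrm{diag}(\eta,\eta^2,\dots,\eta^n)$. Take $A=Q\cC Q$ and $w(0)=Q\mathbf 1$. The matrix $\mathrm{diag}(\lambda_k)$ solves the Lyapunov equation in Lemma \ref{lem:lyap}, so it equals $G$. The POD modes are the coordinate vectors, and the ROM is the same construction with $n$ replaced by $r$.

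Fix $j\le r$. Multiplying $Q$ by $\eta^{-j}$ rescales time and preserves all $L^2$ norms. After this rescaling, the transform of the $j$th coordinate of $w$ at $s=i\omega\ne0$ is $x_j$, where
$$
\big(s\,\mathrm{diag}(\eta^{2(j-k)})_k+\cC\big)x=\mathbf 1 .
$$
The matrix has Hermitian part $\cC$, so $x$ stays bounded as $\eta\to\infty$. The rows $k<j$ then force $x_k\to0$. With $I=\{j,\dots,n\}$, the remaining rows and Lemma \ref{lem:cauchy} give
$$
x_j\to\frac{(\cC_I^{-1}\mathbf 1)_j}{1+s(\cC_I^{-1})_{jj}}=\frac{P}{s+P^2/(2\lambda_j)},\qquad P=\prod_{k>j}p_{jk}.
$$
The limit is the transform of $Pe^{-P^2t/(2\lambda_j)}$. For the ROM the same holds with $P/q_j$ in place of $P$. The squared $L^2$ distance between the two limit functions is $2\lambda_j(1-2q_j/(1+q_j^2))$. The coordinates $k>r$ contribute $\tau_r$ to $E_r$, so Fatou's lemma proves the first inequality. By \eqref{eq:pbound}, $q_j\le e^{-2u}$ with $u=\tau_r/\lambda_j$. The second inequality follows from $1-\operatorname{sech}2u\ge u^2/(1+u^2)$.

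For $X=V$, take $V=\R^n$, $(x,v)_H=(Q\cC Qx,v)_V$, and $w(0)=AQ\mathbf 1$, and apply Lemma \ref{lem:recip}.

2. Take $n=r+1$ and let all $\lambda_k$ approach $1$. Then $q_j\to0$, so item 1 gives problems with $E_r/\tau_r$ arbitrarily close to $2r+1$. Fix one of them, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of its operator. They are distinct, since the data span $\R^n$. By Weyl's law, as $c\to\infty$ there are Dirichlet eigenvalues $\alpha_i$ with $\alpha_i/c\to\mu_i$. Choose initial data with the same coefficients on the corresponding eigenfunctions. In the time variable $ct$, which leaves $E_r/\tau_r$ unchanged, this heat problem converges to the fixed problem. The POD eigenvalues of the latter are simple, so $E_r/\tau_r$ converges as well.
\end{proof}

\begin{corollary}\label{cor:rates}
Let $T=\infty$.
\begin{enumerate}
\item If every interval $(x,2x]$ contains at most $N$ POD eigenvalues, then $E_r\le6000N\tau_r$ for all $r$.
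\item Let $\alpha>1$. Among problems with $\lambda_k\le k^{-\alpha}$ for all $k$, the worst case $E_r$ has exact order $r^{-(\alpha-1)^2/\alpha}$, although $\tau_r=O(r^{-(\alpha-1)})$.
\end{enumerate}
\end{corollary}
\begin{proof}
For item 1, $\Psi_r/\tau_r\le\sum_k\min\{\lambda_k/\tau_r,\tau_r/\lambda_k\}\le4N$. For item 2, we have $\frac12\sum_{\lambda_k\le\tau_r}\lambda_k\le\Psi_r\le\sum_k\min\{\lambda_k,\tau_r\}$. The right side is $O(r^{-(\alpha-1)^2/\alpha})$, and the left side has this order when $\lambda_k=k^{-\alpha}$ for $k\le n=2r$. Apply Theorems \ref{thm:spectral} and \ref{thm:sharp}.
\end{proof}

\subsection{Finite Time Interval}

Recall that a lower order term $B$ is allowed when $X=V$.

\begin{theorem}\label{thm:finite}
If $T<\infty$, there is a constant $C$ depending only on $T$, $\kappa$, and $\beta$ such that
$$
E_r\le C\,r\,\tau_r\log^2\big(e+\|w(0)\|_H^2/\tau_r\big).
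$$
\end{theorem}
\begin{proof}
Write $\tau=\tau_r$, and let $n\ge1$ be the least integer with $4^{-n}\|w(0)\|_H^2\le\tau$. It suffices to prove $E_r\le Crn^2\tau$. Let $s_0=C_0n^2$, where $C_0=\max\{\kappa,\beta^2,16/T\}$, and let $s\ge s_0$. By \eqref{eq:N}, $s\|y_s\|_s^2\le C\|w(0)\|_H^2$ on the disc $|t-T|\le T/2$. Lemma \ref{lem:endpoint} gives
\begin{equation}\label{eq:yT}
\|y(T)\|_s^2\le\frac{8n^2}T\int\|y\|_s^2\,dt+\frac{Cn^2\tau}s .
\end{equation}

\emph{The case $X=H$.} Lemma \ref{lem:identity} and \eqref{eq:yT} give $J(s)\le C\tau+\frac{4n^2}{sT}J(s)$, so $J(s)\le C\tau$. By Lemma \ref{lem:ritz}, $\varepsilon_i\le C\tau$ whenever $a_i\ge s_0$. If $a=a_i<s_0$, use \eqref{eq:p} with $s=s_0$, in the form $p'+ap=-(s+a)h$. Since $|h|^2\le2a\|y\|_s^2$, we have $|h(0)|^2\le4aJ(s)$ and $\|h\|_S^2\le2aJ(s)/s$. Young's convolution inequality gives
$$
\|p\|_S\le\frac{|h(0)|}{\sqrt{2a}}+2s\min\{a^{-1},T\}\|h\|_S .
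$$
As $\min\{a^{-1},T\}^2\le T/a$, we obtain $\varepsilon_i=\|p+h\|_S^2\le C(1+s_0T)J(s_0)\le Cn^2\tau$. Now \eqref{eq:split} proves the result.

\emph{The case $X=V$.} For $s\ge\kappa$ we have $\|(I-R_s)\tw\|_s^2\le(2s/\kappa)\|\tw\|_V^2$. With \eqref{eq:N}, this bounds the term containing $B$ in Lemma \ref{lem:identity} by $2\beta\sqrt{2/\kappa}\,\tau$. With \eqref{eq:y}, it also gives $s\int\|y\|_s^2\,dt\le2J(s)/s+4\tau/\kappa$. Lemma \ref{lem:identity} and \eqref{eq:yT} then yield
$$
J(s)\le Cn^2\tau+\frac{8n^2}{sT}J(s),
$$
so $J(s)\le Cn^2\tau$. Hence $\varepsilon_i\le Cn^2\tau$ whenever $a_i\ge s_0$. If $a=a_i<s_0$, multiplying \eqref{eq:theta} by $\theta'$ gives $\|\theta'\|_S\le\|\ell(w)\|_S$. Here $\ell(w)=\ell(\tw)=-a(\tw,v_i)_H$, so $\varepsilon_i\le a\tau/\kappa\le Cn^2\tau$. By \eqref{eq:split}, $\int\|d\|_V^2\,dt\le Crn^2\tau$.

It remains to account for $B$. The difference $\xi=\bar w^r-w^r$ vanishes at $t=0$ and satisfies
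$$
(\xi',v)_H+(\xi,v)_V+(B\xi,v)_H=-(Bd,v)_H\quad\text{for all }v\in X_r .
$$
Testing with $\xi$ and using Gronwall's inequality gives $\int\|\xi\|_V^2\,dt\le C\int\|d\|_V^2\,dt$. Since $w-w^r=d+\xi$, the proof is complete.
\end{proof}

\begin{remark}\label{rem:source}
No bound in terms of the POD eigenvalues alone can hold for arbitrary source terms. Take $X=V=\R^2$, $T=1$, an orthonormal basis $\varphi_1,\varphi_2$ of $V$, and the source that produces $w=2\varphi_1+\sqrt2\sin(2\pi nt)\varphi_2$. The POD eigenvalues are $4$ and $1$. Equation \eqref{eq:theta} still holds, and it gives $E_1\to1+(\varphi_1,\varphi_2)_H^2/\|\varphi_1\|_H^4$ as $n\to\infty$. This limit can be arbitrarily large.
\end{remark}

\section{Boundedness of POD Projections}\label{sec:projections}

In this section $m=1$ and $B=0$. Put $b_k=(w(0),\varphi_k)_H$ and $c_k=(w(T),\varphi_k)_H$.

\begin{lemma}\label{lem:gram}
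We have
$$
(\varphi_i,\varphi_j)_Y=\frac{b_ib_j-c_ic_j}{\lambda_i+\lambda_j}.
$$
The POD eigenvalues are distinct and each $b_k$ is nonzero. Moreover,
\begin{equation}\label{eq:lower}
\|\Pi_r^X\|_Y\ge\frac{\sqrt{2\lambda_r}\,\|\varphi_r\|_Y}{|b_r|}\prod_{k>r}\frac1{p_{rk}} .
\end{equation}
\end{lemma}
\begin{proof}
Integrate the derivative of $(w,\varphi_i)_H(w,\varphi_j)_H$, and use $\int(w,\varphi_i)_X(w,\varphi_j)_Y\,dt=\lambda_i(\varphi_i,\varphi_j)_Y$. This proves the formula. The matrix $[c_ic_j/(\lambda_i+\lambda_j)]$ is positive semidefinite, so for finite sums
$$
\Big\|\sum_kx_k\varphi_k\Big\|_Y^2\le\sum_{i,j}\frac{x_ib_i\,x_jb_j}{\lambda_i+\lambda_j}.
$$
The form on the right is therefore positive definite, which proves the second claim. Now sum over $I=\{r,\dots,n\}$ with $x_r=1$, so that the projection of the sum is $\varphi_r$. By Lemma \ref{lem:cauchy}, the minimum of the right side is
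$$
\frac{b_r^2}{(\cC_I^{-1})_{rr}}=\frac{b_r^2}{2\lambda_r}\prod_{r<k\le n}p_{rk}^2 .
$$
Letting $n$ increase gives \eqref{eq:lower}.
\end{proof}

\subsection{The Projection \texorpdfstring{$\Pi_r^X$}{Pi X}}

\begin{theorem}\label{thm:norm}
Let $T=\infty$. For either choice of $X$,
\begin{equation}\label{eq:norm}
\|\Pi_r^X\|_Y=\sup_x\frac{\big\|\sum_{k\le r}x_ke^{-\lambda_kt}\big\|_{L^2(0,\infty)}}{\big\|\sum_kx_ke^{-\lambda_kt}\big\|_{L^2(0,\infty)}}\ \ge\ \prod_{k>r}\frac{\lambda_r+\lambda_k}{\lambda_r-\lambda_k}\ \ge\ e^{2\tau_r/\lambda_r},
\end{equation}
where the supremum is over nonzero finitely supported sequences. If $s_X=\infty$, then $\sup_r\|\Pi_r^X\|_Y<\infty$ if and only if $\sup_k\lambda_{k+1}/\lambda_k<1$.
\end{theorem}
\begin{remark}
Once \eqref{eq:norm} is known, the last statement is essentially the Gurariy--Matsaev theorem on M\"untz bases \cite{GM66}. We give the short proof for this case.
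\end{remark}
\begin{proof}
Let $\mathcal V$ be the closure in $V$ of the span of the POD modes. Since $\tw\to0$ in $L^2(\cO;V)$, we have $w(t)\in\mathcal V$ for almost all $t$. Suppose $z\in V$ is $V$-orthogonal to $\mathcal V$. Then $\frac d{dt}(w,z)_H=-(w,z)_V=0$, and $w(t)\to0$ as $t\to\infty$, so $(w,z)_H=0$. Thus $z$ is also $H$-orthogonal to $\mathcal V$. It follows that the norm of $\Pi_r^X$ can be computed on finite combinations of POD modes. By Lemma \ref{lem:gram} with $c_k=0$, the map $\varphi_k\mapsto b_ke^{-\lambda_kt}$ is an isometry for the norm of $Y$. This proves the equality. The inequalities follow from \eqref{eq:lower} and \eqref{eq:pbound}.

The factor with $k=r+1$ shows that uniform boundedness forces $\sup_k\lambda_{k+1}/\lambda_k<1$. Conversely, suppose $\lambda_{k+1}\le q\lambda_k$ for all $k$, with $q<1$. The Gram matrix of any finite set of the functions $\sqrt{2\lambda_k}\,e^{-\lambda_kt}$ has entries at most $2q^{|i-j|/2}$. By Lemma \ref{lem:cauchy}, its inverse has entries of modulus at most $2\delta^{-2}q^{|i-j|/2}$, where $\delta=\prod_{k\ge1}\big(\frac{1-q^k}{1+q^k}\big)^2>0$. By the Schur test both matrices are bounded in terms of $q$ alone, and hence so is the supremum in \eqref{eq:norm}.
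\end{proof}

The lower bound survives on finite intervals.

\begin{theorem}\label{thm:finitenorm}
Let $X=H$ and $T\le\infty$. There is a constant $c>0$, depending only on $T$ and $\kappa$, such that
$$
\frac{c\,e^{2\tau_r/\lambda_r}}{\log(e+\|w(0)\|_H^2/\lambda_r)}\le\|\Pi_r^X\|_V\le\frac{\|w(0)\|_H}{\sqrt{2\kappa\lambda_r}} .
$$
\end{theorem}
\begin{proof}
Each $x\in X_r$ equals $Kg$ with $\|g\|_S\le\|x\|_H/\sigma_r$. Since $\int\|w\|_V^2\,dt\le\frac12\|w(0)\|_H^2$, the upper bound follows. For the lower bound we may assume $T<\infty$. The function $f_r=\sigma_r^{-1}(w,\varphi_r)_H$ has norm one in $S$ and is bounded by $\|w(0)\|_H/\sigma_r$ on the disc $|t-T|\le T/2$. Lemma \ref{lem:endpoint} gives $|f_r(T)|\le C\log(e+\|w(0)\|_H^2/\lambda_r)$. By Lemma \ref{lem:gram},
$$
\frac{b_r^2}{2\lambda_r}=\|\varphi_r\|_V^2+\frac{f_r(T)^2}2\le\Big(1+\frac{f_r(T)^2}{2\kappa}\Big)\|\varphi_r\|_V^2 .
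$$
Now use \eqref{eq:lower} and \eqref{eq:pbound}.
\end{proof}

Next, we show that a power singularity of any Sobolev norm of the solution at $t=0$ makes the projections exponentially large.

\begin{theorem}\label{thm:growth}
Let $X=H$ and $T\le\infty$. Assume that for some $\mu\ge0$ and $\gamma,\nu,\delta>0$,
\begin{equation}\label{eq:singular}
\|A^\mu w(t)\|_H^2=\gamma t^{-\nu}\big(1+O(t^\delta)\big)\quad\text{as }t\to0 .
\end{equation}
Then there is a constant $C$ such that $\lambda_r\ge e^{-C\sqrt r}$ and $\|\Pi_r^X\|_V\le e^{C\sqrt r}$ for all large $r$. Furthermore, for each $\eta>0$ there is $c>0$ such that, for all large $R$,
$$
\|\Pi_r^X\|_V\ge e^{c\sqrt R}\quad\text{for at least $(1-\eta)R$ of the indices $r\le R$.}
$$
\end{theorem}
\begin{proof}
For large $n$, put $t_2=e^{-30\sqrt n/\delta}$ and $t_1=t_2e^{-\sqrt n}$. Let $K_1$ be the POD operator into $H$ for the data $t^{(\nu-1)/2}A^\mu w(t)$ on $(t_1,t_2)$. Since $A^\mu w(t)=A^\mu e^{-t_1A}w(t-t_1)$, the $n$th singular values satisfy
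\begin{equation}\label{eq:compare}
\sigma_n(K_1)\le Ct_1^{-\mu-1/2}\sigma_n(K).
\end{equation}
We have $(A^\mu w(t),A^\mu w(t'))_H=\|A^\mu w(\frac{t+t'}2)\|_H^2$. After the unitary change of variable $t=e^x$, \eqref{eq:singular} shows that $K_1^*K_1$ acts on an interval of length $\sqrt n$ with kernel
$$
\gamma\cosh^{-\nu}\Big(\frac{x-x'}2\Big)\big(1+O(t_2^\delta)\big).
$$
By the Schur test, the error term defines an operator of norm $O(e^{-30\sqrt n})$. The Fourier transform of $\cosh^{-\nu}(x/2)$ is $2^\nu|\Gamma(\nu/2+i\xi)|^2/\Gamma(\nu)\ge ce^{-4|\xi|}$.

Let $g$ be in the span of the first $n$ Dirichlet sine functions on the interval, extended by zero. Then $\|g'\|\le\pi\sqrt n\,\|g\|$, so at least $3/4$ of the Fourier energy of $g$ lies in $|\xi|\le2\pi\sqrt n$. Since $8\pi<30$, the min-max principle gives $\sigma_n(K_1)^2\ge ce^{-8\pi\sqrt n}$ for large $n$. With \eqref{eq:compare}, this proves $\lambda_n\ge e^{-C\sqrt n}$. The upper bound on the projections follows from Theorem \ref{thm:finitenorm}.

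The numbers $\lambda_1,\dots,\lambda_R$ thus lie in at most $C_1\sqrt R$ disjoint intervals of the form $(x/2,x]$. Let $M=\lfloor\eta\sqrt R/C_1\rfloor$. For all but $\eta R$ of the indices $r\le R$, the eigenvalue $\lambda_r$ is followed by at least $M$ eigenvalues in the same interval. For these indices $2\tau_r/\lambda_r\ge M$, and Theorem \ref{thm:finitenorm} gives $\|\Pi_r^X\|_V\ge ce^M/\sqrt R$.
\end{proof}

\subsection{The Projection \texorpdfstring{$\Pi_r^Y$}{Pi Y}}

For $X=V$, the operator $\Pi_r^Y$ is the $H$-orthogonal projection onto the POD space considered in \cite{CGS12}. The integral in item 1 below is the data approximation error whose convergence was left open in \cite[Example 2]{LS20}.

\begin{theorem}\label{thm:generic}
Assume $H$ is infinite dimensional and $A^{-1}$ is compact, and let $T\le\infty$. For all $w(0)$ in a dense $G_\delta$ subset of $H$, the following hold.
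\begin{enumerate}
\item For $X=V$, $\sup_r\int\|w-\Pi_r^Yw\|_V^2\,dt=\infty$. In particular, $\sup_r\|\Pi_r^Y\|_V=\infty$.
\item For $X=H$, $\sup_r\|\Pi_r^Y\|_H=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
The POD eigenvalues are simple, so $X_r\subset V$ depends continuously on $w(0)$ as long as $r<s_X$. Hence the set of initial data for which the quantity in item 1 (or item 2) exceeds a given $N$ for some $r$ is open. By Baire's theorem, it suffices to show that it is dense.

Fix $\epsilon>0$. Any initial value can be approximated within $\epsilon$ by a combination, with nonzero coefficients, of $n$ eigenvectors of $A$ with distinct eigenvalues. Let $F$ be their span, and let $\{\sigma_i,f_i,\varphi_i\}_{i=1}^n$ be the POD of this solution. By including one eigenvector with a tiny coefficient, we can make $\lambda_n$ as small as we like with $F$ fixed. Integrating the derivative of $f_n^2$ gives
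$$
f_n(0)^2\ge2(A\varphi_n,\varphi_n)_X\ge2\kappa .
$$
Now add $\epsilon\psi$ to the initial value, where $A\psi=\alpha\psi$, $\|\psi\|_H=1$, and $\alpha\to\infty$. In the basis $\varphi_1,\dots,\varphi_n,\psi/\|\psi\|_X$, the new operator $KK^*$ has the form
$$
\begin{bmatrix}\mathrm{diag}(\lambda_i)&g\\ g^T&g_0\end{bmatrix},\qquad g_i=\frac{\epsilon\|\psi\|_X}\alpha\big(\sigma_if_i(0)+o(1)\big),\qquad g_0=\frac{\epsilon^2\|\psi\|_X^2}{2\alpha}(1+o(1)).
$$
Let $x$ be an eigenvector for its smallest eigenvalue $\lambda'$. The new space $X_n$ is the $X$-orthogonal complement of $x$ in $F\oplus\R\psi$. Below, $w$ and $\Pi_n^Y$ refer to the new data.

1. Here $\|\psi\|_X^2=\alpha$. Choose $\lambda_n<\epsilon^2/2$ and $\|x\|_V=1$. Then $\lambda'\to\lambda_n$ and $x\to\varphi_n$. The last row of the eigenvalue equation shows that the last coordinate of $x$ is $(c+o(1))\alpha^{-1/2}$ with $c\ne0$. Hence $\|Ax\|_H$ stays bounded while $\|Ax\|_V\to\infty$. Since $Ax$ is $H$-orthogonal to $X_n$, we have $w-\Pi_n^Yw=(w,x)_V\,Ax/\|Ax\|_H^2$. Therefore
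$$
\int\|w-\Pi_n^Yw\|_V^2\,dt=\lambda'\,\frac{\|Ax\|_V^2}{\|Ax\|_H^4}\to\infty .
$$

2. Here $g$ and $g_0$ are $O(1/\alpha)$, and we may take $x=\psi-\alpha^{-1}(z+o(1))$ with $z=\epsilon\sum_i\sigma_i^{-1}f_i(0)\varphi_i$. Since $A^{-1}x$ is $V$-orthogonal to $X_n$,
$$
x-\Pi_n^Yx=\frac{\|x\|_H^2}{(A^{-1}x,x)_H}A^{-1}x=\psi-A^{-1}z+o(1).
$$
We have $\|x\|_H\to1$, $z\in F$, and $\|z\|_H\ge\epsilon\sqrt{2\kappa/\lambda_n}$. So $\|\Pi_n^Y\|_H>N$ if $\lambda_n$ is small enough and $\alpha$ is large enough.
\end{proof}

\section{More Examples}\label{sec:examples}

\subsection{Example 1: The Heat Equation}

Let $\Omega$ be a bounded smooth domain, $H=L^2(\Omega)$, $V=H_0^1(\Omega)$, and $m=1$. We use the heat content expansion of van den Berg and Gilkey \cite{BG94}: for $g\in C^\infty(\overline\Omega)$,
$$
q(t):=(e^{-tA}g,g)_H=\|g\|_H^2-\frac{2\sqrt t}{\sqrt\pi}\int_{\partial\Omega}g^2+O(t)\quad\text{as }t\to0 .
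$$

\begin{corollary}\label{cor:heat}
Suppose $w(0)\in C^\infty(\overline\Omega)$ and $\Delta^lw(0)$ does not vanish identically on $\partial\Omega$ for some $l\ge0$. Then for every $T\le\infty$, the conclusions of Theorem \ref{thm:growth} hold for the $H^1$ norm of the $L^2$ POD projection. If $w(0)\in V$, they also hold for the $L^2$ norm of the $H^1$ POD projection.
\end{corollary}
\begin{proof}
Take the least such $l$, so that $w(0)\in\cD(A^l)$, and let $g=A^lw(0)$. The function $q$ is convex, so $q'(t)$ lies between its backward and forward difference quotients with step $t^{5/4}$. This gives $-q'(t)=\gamma_0t^{-1/2}(1+O(t^{1/4}))$ with $\gamma_0>0$. Since $\|A^{l+1/2}w(t)\|_H^2=-q'(2t)$, condition \eqref{eq:singular} holds.

If $w(0)\in V$, apply Theorem \ref{thm:growth} to the pair $\cD(A)\subset V$ in place of $V\subset H$, with $\mu=l$. The $V$-orthogonal projection onto $X_r$ has the same norm on $H$ as on $\cD(A)$, because these spaces are dual with respect to $(\cdot,\cdot)_V$.
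\end{proof}

The hypothesis holds on an open dense subset of $C^\infty(\overline\Omega)$. For these data the projections are exponentially unstable, while Theorems \ref{thm:universal} and \ref{thm:finite} still bound the ROM error.

\subsection{Example 2: The Navier--Stokes Equations}

Consider the unforced Navier--Stokes equations with unit viscosity in a channel that is periodic in $x_1$ and has no-slip walls at $x_2=0$ and $x_2=\pi$. Start from the Poiseuille profile $(x_2(\pi-x_2),0)$. The solution is $(u(t,x_2),0)$, where $u$ solves the heat equation on $(0,\pi)$, and Corollary \ref{cor:heat} applies with $l=1$. Thus the $H^1$ stability of the $L^2$ POD projection asked about in \cite{Xie18,KS20} fails, with growth like $e^{c\sqrt r}$, for this smooth laminar flow.

\subsection{Example 3: Discretized and Controlled Problems}

The constants in Section \ref{sec:errors} do not depend on the dimension, so the bounds hold uniformly for finite element semidiscretizations. For such a problem with $B=0$, apply the Crank--Nicolson method with step $\Delta t$ to both the full and reduced models. Use the midpoint values $\frac12(w(t_n)+w(t_{n+1}))$, $n\ge0$, as snapshots with weights $\Delta t$. By telescoping, the weighted sums of outer products of full and reduced midpoint values solve the same Lyapunov and Sylvester equations as the corresponding integrals. The POD modes, POD eigenvalues, and $E_r$ are therefore unchanged, and \eqref{eq:overview} holds for every $\Delta t$.

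Next, consider $u'+Au+Bu=\sum_jg_j(t)w_j(0)$ with $u(0)=0$, and compute the POD from the impulse responses $w_j$. The ROM error for $u$ is the sum of the convolutions of $g_j$ with $w_j-w^r_j$. Its squared norm in $L^2(\cO;X)$ is at most $E_r\sum_j\|g_j\|_{L^1(\cO)}^2$, so the bounds of Section \ref{sec:errors} apply to all integrable inputs.

\section{Conclusions}

For linear autonomous parabolic equations, we showed that the POD eigenvalues of the standard data control the POD Galerkin error. In the self-adjoint case on an infinite interval, we found the sharp factor $2r+1$ and the worst case error for given eigenvalues. We also answered the boundedness questions of \cite{LS20} in the negative for the heat equation, with an exact criterion and a growth rate for the $L^2$ POD projection.

Several problems are not settled here. We do not know whether the logarithmic factor in Theorem \ref{thm:finite} is needed, or whether that theorem holds for $X=H$ when $B\ne0$. Theorem \ref{thm:growth} gives the lower bound for most $r$ rather than all $r$. Finally, Remark \ref{rem:source} rules out arbitrary source terms, but it leaves open whether similar bounds hold for nonlinear autonomous equations.

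\end{document}
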